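\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Fold products have linear quotients]{Fold products of linear forms have linear quotients: a short proof of the Burity--Toh\u{a}neanu--Xie theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear free resolution, linear quotients, products of linear forms, primary decomposition}

\begin{abstract}
Burity, Toh\u{a}neanu and Xie proved that the ideal generated by the $a$-fold products of a finite collection of linear forms has a linear free resolution and is an explicit intersection of powers of linear primes. We deduce each of these two statements directly from one elementary cancellation lemma, over any field. The proof uses no regularity, local cohomology, saturation or localization, and no previously known case. It also shows that the products, taken in lexicographic order, have linear quotients, which gives a formula for all the Betti numbers.
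\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\mathbb K$ and the standard graded ring $R:=\mathbb K[x_1,\ldots,x_k]$. Let $\Sigma=(\ell_1,\ldots,\ell_n)$ be a list of nonzero linear forms of $R$, in which equal or proportional entries are allowed. Write $[i]:=\{1,\ldots,i\}$, and for $A\subseteq[n]$ put $\ell_A:=\prod_{i\in A}\ell_i$, so that $\ell_\emptyset=1$. For $1\leq a\leq n$, the \emph{ideal of $a$-fold products} of $\Sigma$ is
$$I_a(\Sigma):=\langle \ell_A \mid A\subseteq [n],\ |A|=a\rangle.$$

An ideal generated in degree $a$ has a \emph{linear graded free resolution} if, for each $i\geq 0$, the $i$-th module in its minimal graded free resolution is a direct sum of copies of $R(-a-i)$. A \emph{linear prime} is an ideal generated by a (possibly empty) set of linear forms. We write $\Gamma(\Sigma)$ for the set of linear primes generated by entries of $\Sigma$, and $\nu_\Sigma(\fp)$ for the number of indices $i$ with $\ell_i\in\fp$. A power $\fp^e$ with $e\leq 0$ means $R$.

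\medskip

Anzis, Garrousian and Toh\u{a}neanu \cite[Conjecture 1]{AnGaTo} conjectured that $I_a(\Sigma)$ always has a linear graded free resolution. After the partial results of \cite{To,ToXi}, Burity, Toh\u{a}neanu and Xie \cite[Theorem 2.2]{BuToXi} proved this, together with the primary decomposition
$$I_a(\Sigma)=\bigcap_{\fp\in\Gamma(\Sigma)}\fp^{\,a-n+\nu_\Sigma(\fp)}.$$
Their proof is a simultaneous induction on the size and the rank of $\Sigma$, with the rank two and Boolean cases taken from earlier papers. The decomposition for a smaller collection gives a colon identity, which bounds the regularity of $I_a(\Sigma)$. Through local cohomology, this bound reduces the decomposition of $I_a(\Sigma)$ to that of its saturation, which is then computed by localizing. This is the only proof we have seen. The later papers \cite{BuTo,KoYu} quote the theorem from \cite{BuToXi}.\footnote{Our comparison is with the April 2020 preprint of \cite{BuToXi}. We have not consulted its journal version, the account in the book \cite{ToBook}, or the first version of \cite{KoYu}, whose authors report that they arrived at the decomposition before learning of \cite{BuToXi}.}

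In Section 2 we prove both statements (Theorem \ref{main}), and neither is used in the proof of the other. The idea is to isolate the last coefficient of a sum $\sum g_B\ell_B$ whose terms are in lexicographic order. If $A$ is the last index set, we run through $i=1,2,\ldots$, dividing by $\ell_i$ when $i\in A$ and setting $\ell_i=0$ when $i\notin A$. Either this would divide by zero, and then $\ell_A$ is a combination of earlier products, or it removes every other term and leaves $g_A$. This is Lemma \ref{cancel}. Applied to a syzygy it gives the resolution, and applied to an element of the intersection above it gives the decomposition. In Section 3 we read off the Betti numbers.

Several ingredients come from earlier work. The lexicographic exchange \eqref{exchange} is the usual way to find a basis of the \emph{vector space} spanned by the $\ell_A$. See Ardila and Postnikov \cite{ArPo} and Berget \cite[Section 6]{Be}, who also credits Forge and Las Vergnas. The choice between dividing by $\ell_i$ and setting it to zero is the deletion--contraction of \cite{ArPo,Be,BuToXi}, and the case $\fq=0$ of the elementary formula \eqref{colon} is also used in \cite{BuToXi}. Linear quotients are due to Herzog and Takayama \cite{HeTa}, whose result on polymatroidal ideals covers the case in which every $\ell_i$ is a variable. For products of linear primes, the analogue of Theorem \ref{main} is due to Conca and Herzog \cite{CoHe}, and linear quotients were found by Conca and Tsakiris \cite{CoTs}. What we add is Lemma \ref{cancel} and its two applications. We know of no earlier proof that $I_a(\Sigma)$ has linear quotients for arbitrary $\Sigma$.

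The following standard fact (cf.\ \cite[Lemma 4.1]{CoHe}) is all the homological algebra we need.

\begin{rem}\label{quotients}
Let $u_1,\ldots,u_t$ be forms of degree $a$ with \emph{linear quotients}, meaning that each $\fq_j:=\langle u_1,\ldots,u_{j-1}\rangle:u_j$ is a linear prime. Then $\langle u_1,\ldots,u_t\rangle$ has a linear graded free resolution, whose $i$-th module has rank $\sum_j\binom{\hgt\fq_j}{i}$.

Indeed, $\langle u_1,\ldots,u_j\rangle/\langle u_1,\ldots,u_{j-1}\rangle\cong (R/\fq_j)(-a)$ is resolved by a Koszul complex whose $i$-th module consists of $\binom{\hgt\fq_j}{i}$ copies of $R(-a-i)$. By the horseshoe lemma, $\langle u_1,\ldots,u_t\rangle$ has a graded free resolution whose $i$-th module is the direct sum of these. Its matrices have linear entries, so it is minimal.
\end{rem}

\section{Products of linear forms in lexicographic order}

For distinct $A,B\subseteq[n]$, write $B\prec A$ if the smallest index at which $A$ and $B$ differ belongs to $B$. This is a total order on the subsets of $[n]$. For $A\subseteq [n]$ and $0\leq i\leq n$, put
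$$L_A:=\langle \ell_B\mid B\prec A,\ |B|=|A|\rangle,\qquad \fp_{A,i}:=\langle \ell_j\mid j\in[i]\setminus A\rangle.$$
Call $A$ \emph{admissible} if $\ell_i\notin\fp_{A,i}$ for every $i\in A$.

\medskip

We begin with two observations. First, replacing $i\in A$ by a smaller index $j\notin A$ gives an earlier set of the same size. Hence
\begin{equation}\label{exchange}
\fp_{A,i}\cdot\ell_{A\setminus\{i\}}\subseteq L_A\qquad\text{for every } i\in A.
\end{equation}
In particular, $\ell_A\in L_A$ if $A$ is not admissible.

Second, if $\fq\subseteq\fp$ are linear primes, $\ell\notin\fq$ is a linear form and $e\geq1$, then
\begin{equation}\label{colon}
(\fq+\fp^e):\ell=
\begin{cases}
\fq+\fp^{e-1} & \text{if } \ell\in\fp,\\
\fq+\fp^{e} & \text{if } \ell\notin\fp.
\end{cases}
\end{equation}
Indeed, $R/\fq$ is a polynomial ring, and in suitable coordinates $\fp/\fq$ is generated by some of its variables. A nonzero polynomial lies in $(\fp/\fq)^e$ exactly when its lowest degree in these variables is at least $e$. Lowest degrees add under multiplication, and that of $\ell$ is $1$ if $\ell\in\fp$ and $0$ otherwise. The same additivity, with $\fq=0$, shows that $\fp^e$ is $\fp$-primary.

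\begin{lem}\label{cancel}
Let $m\leq n$, let $A\subseteq[m]$ be admissible, and put $\fp:=\fp_{A,m}$. Let $r$ be the number of $i\in A$ with $\ell_i\in\fp$. If polynomials $g_B\in R$ satisfy
$$\sum_{B\subseteq[m],\ B\preceq A}g_B\,\ell_B\in\fp^{\,r+1},$$
then $g_A\in\fp$.
\end{lem}

\begin{proof}
For $0\leq i\leq m$, let $f_i:=\sum g_B\,\ell_{B\setminus[i]}$, where $B$ runs over those sets in the given sum with $B\cap[i]=A\cap[i]$. Let $r_i$ be the number of $j\in A\setminus[i]$ with $\ell_j\in\fp$. We show by induction on $i$ that
$$f_i\in\fp_{A,i}+\fp^{\,r_i+1}.$$
For $i=0$ this is the hypothesis. For $i=m$ it is the conclusion, since $f_m=g_A$ and $r_m=0$. So let $1\le i\le m$, and assume it for $i-1$.

If $i\notin A$, the terms of $f_{i-1}$ with $i\in B$ are multiples of $\ell_i$, and the others add up to $f_i$. Since $\fp_{A,i}=\fp_{A,i-1}+\langle\ell_i\rangle$ and $r_i=r_{i-1}$, the statement holds for $i$.

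If $i\in A$, every $B$ occurring in $f_{i-1}$ contains $i$, for otherwise $A\prec B$. Thus $f_{i-1}=\ell_if_i$. The ideal $\fq:=\fp_{A,i-1}=\fp_{A,i}$ lies in $\fp$, and $\ell_i\notin\fq$ because $A$ is admissible. Also $r_i=r_{i-1}-1$ if $\ell_i\in\fp$, and $r_i=r_{i-1}$ otherwise. So \eqref{colon} gives the statement for $i$.
\end{proof}

\begin{thm}[Burity--Toh\u{a}neanu--Xie]\label{main}
For every list $\Sigma=(\ell_1,\ldots,\ell_n)$ of nonzero linear forms in $R$ and every $1\leq a\leq n$, the ideal $I_a(\Sigma)$ has a linear graded free resolution, and
$$I_a(\Sigma)=\bigcap_{\fp\in\Gamma(\Sigma)}\fp^{\,a-n+\nu_\Sigma(\fp)}.$$
The terms with positive exponent form a primary decomposition.
\end{thm}

\begin{proof}
\textbf{Linear resolution.} Let $A$ be admissible with $|A|=a$, and let $m:=\max A$. We claim that
\begin{equation}\label{claim}
L_A:\ell_A=\fp_{A,m}.
\end{equation}
The inclusion $\supseteq$ follows from \eqref{exchange} with $i=m$. Conversely, suppose $g\ell_A\in L_A$. A set $B\prec A$ of size $a$ cannot contain $A$, so it already differs from $A$ inside $[m]$. Hence $C:=B\cap[m]$ satisfies $C\prec A$, and $\ell_C$ divides $\ell_B$. There is therefore a relation
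$$g\ell_A+\sum_{C\subseteq[m],\ C\prec A}g_C\,\ell_C=0,$$
and Lemma \ref{cancel} gives $g\in\fp_{A,m}$. This proves \eqref{claim}.

Now list the generators $\ell_A$ of $I_a(\Sigma)$ in the order $\prec$. Those with $A$ not admissible lie in the ideal of their predecessors, so we discard them. The remaining ones have linear quotients by \eqref{claim}, and Remark \ref{quotients} applies.

\medskip

\textbf{Primary decomposition.} Write $I:=I_a(\Sigma)$, and let $J$ be the intersection in the statement. We saw after \eqref{colon} that its terms with positive exponent are primary. A generator of $I$ omits only $n-a$ entries of $\Sigma$, so at least $\nu_\Sigma(\fp)-(n-a)$ of its factors lie in any given $\fp$. Thus $I\subseteq J$.

Suppose that $f\in J\setminus I$. Since $\ell_\emptyset=1$, there is a first set $A\subseteq[n]$ such that $f\in I+\langle\ell_B\mid B\preceq A\rangle$, where sets of all sizes are now allowed. Subtracting an element of $I$ from $f$, we may assume that $f=\sum_{B\preceq A}g_B\ell_B$. By the choice of $A$,
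$$g_A\ell_A\notin I+\langle\ell_B\mid B\prec A\rangle.$$
Therefore $|A|<a$, and $A$ is admissible by \eqref{exchange}. Moreover $g_A\notin\fp:=\fp_{A,n}$, because for $j\notin A$ we have $\ell_j\ell_A=\ell_{A\cup\{j\}}$ and $A\cup\{j\}\prec A$.

Let $r$ be the number of $i\in A$ with $\ell_i\in\fp$. Then $\fp\in\Gamma(\Sigma)$ and $\nu_\Sigma(\fp)=n-|A|+r$, so
$$f\in J\subseteq\fp^{\,a-|A|+r}\subseteq\fp^{\,r+1}.$$
Lemma \ref{cancel}, with $m=n$, gives $g_A\in\fp$, a contradiction. Hence $I=J$.
\end{proof}

\section{Betti numbers}

The number of minimal generators of $I_a(\Sigma)$ is given in \cite[Proposition 2.10]{AnGaTo}, and Burity and Toh\u{a}neanu \cite{BuTo} compute the higher Betti numbers by a deletion--contraction recursion. The proof above expresses all of them as sums of binomial coefficients.

\begin{cor}\label{betti}
The products $\ell_A$ with $A$ admissible and $|A|=a$ minimally generate $I_a(\Sigma)$, and they have linear quotients in the order $\prec$. For $i\geq0$, the $i$-th module in the minimal free resolution of $I_a(\Sigma)$ has rank
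$$\sum_{A\ \mathrm{admissible},\ |A|=a}\binom{\hgt\fp_{A,\max A}}{i}.$$
\end{cor}

\begin{proof}
Combine \eqref{claim} with Remark \ref{quotients}. The case $i=0$ shows that the generating set is minimal.
\end{proof}

After reversing the order of $[n]$, these generators are the degree $a$ elements of the external activity basis of \cite{ArPo,Be}.

\begin{exm}
Let $\Sigma=(x,y,x+y,z)$ in $\mathbb K[x,y,z]$, and let $a=2$. In the order $\prec$ the products are
$$xy,\quad x(x+y),\quad xz,\quad y(x+y),\quad yz,\quad (x+y)z.$$
Only the last index set, $\{3,4\}$, is not admissible, because $\ell_3\in\langle\ell_1,\ell_2\rangle$. By \eqref{claim}, the colon ideals of the first five products are $0$, $\langle y\rangle$, $\langle x,y\rangle$, $\langle x\rangle$ and $\langle x,y\rangle$. So $I_2(\Sigma)=\langle x,y\rangle\cap\langle x,y,z\rangle^2$ has the minimal free resolution
$$0\longrightarrow R(-4)^2\longrightarrow R(-3)^6\longrightarrow R(-2)^5\longrightarrow I_2(\Sigma)\longrightarrow 0.$$
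\end{exm}

\end{document}
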